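\documentclass[preprint,12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\begin{frontmatter}

\title{Superexponential Lower Tails for the Permanents\\ of Almost Square Random Bernoulli Matrices}
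\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vu conjectured that the permanent of a random sign matrix vanishes with superexponentially small probability. We prove the corresponding statement for matrices that are square up to any unbounded number of extra columns. Let $S$ be the sum of the squared permanents of the maximal square submatrices of a uniform $(n-k)\times n$ sign matrix. There are absolute constants $C,c>0$ such that, for large $n$, $0\le k\le n/2$ and $2\le L\le k+2$,
$$
\Prob\!\left(S\le L^{-Cn}\,\E S\right)\le L^{-cn}.
$$
For an arbitrary nonconstant entry distribution, we show that zero rows account asymptotically for the event $S=0$, up to an error $e^{-Dn}$ with $D\to\infty$ as $k\to\infty$. The square case of the conjecture remains open. The proof rests on a reverse Jensen inequality, which allows most columns to be averaged out of $S$.
\end{abstract}

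\end{frontmatter}

\section{Introduction and main results}

Let $M_n=(\xi_{ij})_{1\le i,j\le n}$ have independent entries with $\Prob(\xi_{ij}=\pm1)=1/2$. We are concerned with how unlikely it is that cancellation makes
\[
\Per(M_n)=\sum_{\sigma\in\mathbb S_n}\prod_{i=1}^n\xi_{i,\sigma(i)}
\]
much smaller than its root mean square $\sqrt{n!}$.

Tao and Vu~\cite{TaoVu2009} proved that $\abs{\Per(M_n)}=n^{(1/2+o(1))n}$ with probability tending to one. Chen~\cite{Chen2026} sharpened the lower bound to $e^{-Cn}\sqrt{n!}$, with failure probability $n^{-c}$. For Gaussian entries, Koehler and Leung~\cite{KoehlerLeung2026} reduced the loss to a polynomial factor. The first exponentially small failure probability for signs is due to Hunter, Kwan and Sauermann.

\begin{theorem}[\cite{HKS2025}]\label{thm:HKS}
There is an absolute constant $c>0$ such that
\[
\sup_{z\in\R}\Prob(\Per(M_n)=z)\le e^{-cn}.
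\]
\end{theorem}

They also remark that their method gives an exponential probability bound at the Tao--Vu scale. Vu~\cite[Conjecture~6.12]{Vu2021} conjectured that much more is true: $\Prob(\Per(M_n)=0)$ should decay faster than every exponential.

The same question can be asked for rectangular matrices. For $m\le n$ and $A\in\binom{[n]}m$, let $X_m(A)$ be the permanent of the submatrix of $M_n$ with rows $[m]$ and columns $A$. As in~\cite{Chen2026}, we consider the squared minor energy
\[
S_m:=\sum_{A\in\binom{[n]}m}X_m(A)^2,\qquad \E S_m=\frac{n!}{(n-m)!}.
\]
Thus $S_n=\Per(M_n)^2$, and $S_m=0$ means that the first $m$ rows do not have full permanental rank in the sense of Yu~\cite{Yu1999}.

Extra columns do not remove the usual obstacles to a superexponential bound. For every $2\le m\le n$, two equal rows make all maximal determinants vanish with probability at least $2^{-n}$. For uniform $\{0,1\}$ entries, a zero row does the same to all maximal permanents. A proof must therefore use both that the polynomial is the permanent and that the entries are nonzero. Our main result gives such a bound as soon as $n-m\to\infty$, however slowly, and it controls the size of the energy as well.

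\begin{theorem}\label{thm:main}
There exist absolute constants $C,c>0$ and $n_0\in\N$ such that, for all $n\ge n_0$, all integers $0\le k\le n/2$ and all real $2\le L\le k+2$,
\begin{equation}\label{eq:main}
\Prob\!\left(S_{n-k}\le L^{-Cn}\,\frac{n!}{k!}\right)\le L^{-cn}.
\end{equation}
The same bound holds with $S_{n-k}$ replaced by $\sum_A(X_{n-k}(A)-w_A)^2$, for any deterministic real numbers $w_A$.
\end{theorem}

In particular,
\[
\Prob(S_{n-k}=0)\le (k+2)^{-cn},
\]
which is $n^{-\Omega(n)}$ when $k$ is any fixed positive power of $n$. For $k\ge n/2$ the energy never vanishes, by Corollary~\ref{cor:few-rows}. At $k=0$ the theorem reads
\[
\sup_{z\in\R}\Prob\!\left(\abs{\Per(M_n)-z}\le e^{-Cn}\sqrt{n!}\right)\le e^{-cn},
\]
which contains both Theorem~\ref{thm:HKS} for large $n$ and the main theorem of~\cite{Chen2026}. For bounded $k$ our estimate is only exponential, so we do \emph{not} prove Vu's conjecture for square matrices.

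The method also identifies the dominant cause of vanishing for every entry distribution.

\begin{theorem}\label{thm:general}
Suppose instead that the entries of $M_n$ are independent copies of a fixed nonconstant real random variable $\xi$, and put $q=\Prob(\xi=0)$. For every $D>0$ there is $k_0=k_0(\xi,D)$ such that, as $n\to\infty$, uniformly over $k_0\le k\le n/2$,
\[
\Prob(S_{n-k}=0)=(1+o(1))(n-k)q^n+O(e^{-Dn}).
\]
\end{theorem}

Hence, when $k\to\infty$, the decay is superexponential if and only if $\xi$ has no atom at zero. If $q>0$, a bounded number of extra columns suffices for the exact asymptotic $(n-k)q^n$. For uniform entries in a finite field of odd characteristic, Ghasemi, Gross and Kopparty~\cite{GGK2025} proved an asymptotic of this kind for $m\times n$ matrices with $m=O(\sqrt n)$.

The bound \eqref{eq:main} is strong enough to be summed over all submatrices.

\begin{corollary}\label{cor:all}
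For every $0<\alpha<1$ there are $k,C'$ such that the following holds with probability at least $1-e^{-n}$ for large $n$. For each $m\ge\alpha n$, every $m\times(m+k)$ submatrix of the sign matrix $M_n$ contains an $m\times m$ submatrix whose permanent has absolute value at least $e^{-C'n}\sqrt{m!}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $L=k+2$ to one such submatrix. Except with probability $L^{-c\alpha n}$, the average of its $\binom{m+k}{m}$ squared maximal permanents is at least $L^{-Cn}m!$. There are at most $4^n$ submatrices, so it suffices to take $L^{c\alpha}\ge4e$.
\end{proof}

For determinants this fails whenever $\alpha<1/2$, since any two rows are proportional on at least $n/2$ columns.

\subsection*{Proof architecture}

We work with the Laplace transform of the energy $S$. Jensen's inequality shows that replacing $S$ by a conditional expectation can only decrease $\E e^{-tS}$. Our main tool, Proposition~\ref{prop:comparison}, is an inequality in the opposite direction:
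\[
\E e^{-tS(W)}\le \E\exp\bigl(-t\,\E[S(W')\mid\cG]\bigr).
\]
Here $W'$ is obtained from the sign matrix $W$ by doubling each entry with probability $p$ and setting it to zero otherwise. The sigma-algebra $\cG$ reveals the support of $W'$, but reveals the signs only in a random set of columns of small density $\delta$. Both $p$ and $\delta$ will be of the order of negative powers of $L$.

No cancellation can occur in the columns whose signs are averaged out: their contribution is a number of perfect matchings in a random bipartite graph. Except with probability $L^{-cn}$, the revealed columns are so few that a commutator identity forces their energy to grow. A small number of rows and columns of $W'$ may still behave badly. We discard the bad columns, which is where the extra columns are needed. We cover the bad rows by a few reserved sign columns, which is possible because any $u\times 2u$ sign matrix has a nonzero maximal permanent. This last fact is false for determinants and for $\{0,1\}$ matrices.

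The comparison of a random sum with a thinned copy goes back to Kesten~\cite{Kesten1969}, Hal\'asz~\cite{Halasz1977} and Kahn, Koml\'os and Szemer\'edi~\cite{KKS1995}. Hunter, Kwan and Sauermann~\cite{HKS2025} had the idea of applying it repeatedly to the permanent. Laplace transform comparisons for Gaussian permanents appear in~\cite{KoehlerLeung2026}. The new feature of our inequality is that the case in which thinning gains nothing is converted, at no cost, into an averaged column.

\section{Probabilistic preliminaries}\label{sec:prelim}

Throughout, $C$ and $c$ denote positive absolute constants that need not be the same at each occurrence. We write $W[R,A]$ for the submatrix of $W$ with rows $R$ and columns $A$. The empty matrix has permanent $1$.

\subsection{Gaussian measure of sublevel sets}

Let $\gamma$ be the standard Gaussian measure on a finite-dimensional Euclidean space with closed unit ball $\mathbb B$, and let $\Phi$ be the standard normal distribution function. We use the Gaussian isoperimetric inequality.

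\begin{theorem}[\cite{Borell1975,SudakovTsirelson1978}]\label{thm:iso}
For every closed set $K$ and every $r>0$,
\[
\gamma(K+r\mathbb B)\ge\Phi\bigl(\Phi^{-1}(\gamma(K))+r\bigr).
\]
\end{theorem}

Comparing densities gives $\Phi(y-r)\le e^{-r^2/2}\Phi(y)$ for $y\le0$. Hence
\begin{equation}\label{eq:iso}
\gamma(K)\le e^{-r^2/2}\gamma(K+r\mathbb B)\qquad\text{whenever }\gamma(K+r\mathbb B)\le\tfrac12.
\end{equation}
Also, if $K=-K$, then for every vector $w$,
\begin{equation}\label{eq:shift}
\gamma(K+w)=e^{-\|w\|^2/2}\int_K\cosh\langle w,x\rangle\,d\gamma(x)\ge e^{-\|w\|^2/2}\gamma(K).
\end{equation}
These two facts give a growth estimate that does not depend on the dimension.

\begin{lemma}\label{lem:sublevel}
Let $\varphi\ge0$ be continuous, even and subadditive, with $\varphi(0)=0$. Let $a>0$ and let $J\ge1$ be an integer. If $\gamma(\varphi\le4J^2a)\le1/2$, then
\[
\gamma(\varphi\le a)\le\frac2J\,\gamma(\varphi\le4J^2a).
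\]
\end{lemma}

\begin{proof}
Put $K=\{\varphi\le a\}$. Suppose first that $\varphi(w)\ge3Ja$ for some $w\in\mathbb B$. By continuity there are $w_0,\dots,w_{J-1}\in\mathbb B$ with $\varphi(w_j)=3ja$. On $K+w_j$ we have $\abs{\varphi-3ja}\le a$. These $J$ translates are therefore disjoint subsets of $\{\varphi\le4J^2a\}$, and each has measure at least $\gamma(K)/2$ by \eqref{eq:shift}.

Otherwise $\varphi\le3Ja$ on $\mathbb B$. Subadditivity gives $K+J\mathbb B\subseteq\{\varphi\le4J^2a\}$, and \eqref{eq:iso} applies with $r=J$. Since $e^{-J^2/2}\le2/J$, the lemma follows.
\end{proof}

\subsection{Concentration}

We need the inequalities of Bernstein and Chernoff in the following forms; see~\cite[Chapter~2]{BLM2013}.

\begin{theorem}\label{thm:bernstein}
Let $Z=\sum_iZ_i$, where the $Z_i$ are independent, $\abs{Z_i-\E Z_i}\le b$ and $\operatorname{Var}Z\le v$. Then, for $t>0$,
\[
\Prob(Z\le\E Z-t)\le\exp\left(-\frac{t^2}{2v+2bt/3}\right).
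\]
If $Z$ is binomial, then $\Prob(Z\le\E Z/2)\le e^{-\E Z/8}$.
\end{theorem}

\subsection{Counting perfect matchings}

For a $\{0,1\}$ matrix, let $e(I,K)$ be the number of ones in rows $I$ and columns $K$. The next criterion is standard.

\begin{lemma}\label{lem:flow}
Let $G$ be an $s\times s$ matrix with entries in $\{0,1\}$, and let $d>0$. If $e(I,K)\ge d(\abs I+\abs K-s)$ for all $I,K$, then $\Per(G)\ge(d/e)^s$.
\end{lemma}

\begin{proof}
Join a source to every row and every column to a sink, with capacity $d$. Join row $i$ to column $j$ with capacity $G_{ij}$. Every cut has capacity
\[
d(s-\abs I)+d(s-\abs K)+e(I,K)\ge ds
\]
for some $I,K$. By the max-flow min-cut theorem, there is a doubly stochastic matrix $P$ with $dP\le G$ entrywise. The van der Waerden bound~\cite{Egorychev1981,Falikman1981} states that $\Per(P)\ge s!/s^s$, and this is at least $e^{-s}$.
\end{proof}

\section{A reverse Jensen inequality for the squared minor energy}\label{sec:comparison}

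In this section $J\ge J_0$ is an integer, where $J_0$ is a sufficiently large absolute constant, and
\begin{equation}\label{eq:parameters}
\delta:=3/J,\qquad p:=J^{-5}.
\end{equation}

Let $W$ be a real matrix with $m$ rows and at least $m$ columns. For an $m$-element set $A$ of columns, abbreviate $W[[m],A]$ to $W[A]$, and put
\[
S(W):=\sum_{\abs A=m}\Per(W[A])^2.
\]
Let $V$ be a set of columns that omits fewer than $m$ of them. Assume that the columns outside $V$ are deterministic, and that
\[
W_{ij}=a_{ij}+b_{ij}\eps_{ij}\qquad(j\in V),
\]
where the $a_{ij},b_{ij}$ are deterministic and the $\eps_{ij}$ are independent uniform signs.

Let $\eta_{ij}$ be Bernoulli variables of mean $p$, and let $Y\subseteq V$ contain each column with probability $\delta$. All these choices are independent of one another and of the signs. Define $W'$ to agree with $W$ outside $V$, and set
\begin{equation}\label{eq:thinned}
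W'_{ij}:=2b_{ij}\eta_{ij}\eps_{ij}\qquad(j\in V).
\end{equation}
Finally, let $\cG$ be generated by $Y$, all the $\eta_{ij}$, and the signs in the columns of $Y$. Thus $\E[\,\cdot\mid\cG]$ averages over the signs in $V\setminus Y$.

\begin{proposition}\label{prop:comparison}
For every $t>0$ and all real numbers $w_A$,
\[
\E\exp\Bigl(-t\sum_{\abs A=m}\bigl(\Per(W[A])-w_A\bigr)^2\Bigr)
\le\E\exp\bigl(-t\,\E[S(W')\mid\cG]\bigr).
\]
\end{proposition}

\subsection{The inequality for one column}

\begin{lemma}\label{lem:one-column}
Let $v_1,\dots,v_m,w$ be vectors in a finite-dimensional Euclidean space. Let $\eps_i$ be uniform signs and $\eta_i$ Bernoulli variables of mean $p$, all independent. Set
\begin{align*}
\alpha&:=\E\exp\Bigl(-\tfrac12\Bigl\|\sum_i\eps_iv_i-w\Bigr\|^2\Bigr),\\
\beta_1&:=\E\exp\Bigl(-\tfrac12\Bigl\|\sum_i2\eta_i\eps_iv_i\Bigr\|^2\Bigr),\\
\beta_2&:=\E\exp\Bigl(-\tfrac12\sum_i4\eta_i\|v_i\|^2\Bigr).
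\end{align*}
Then $\alpha\le\delta\beta_1+(1-\delta)\beta_2$.
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector, and define
\[
\Psi(g):=\sum_i\sin^2\langle g,v_i\rangle,\qquad h(s):=\E e^{-s\Psi(g)}.
\]
Put $\sigma_i:=\E\sin^2\langle g,v_i\rangle=\frac12(1-e^{-2\|v_i\|^2})$ and $\sigma:=\sum_i\sigma_i$. If $\sigma=0$, then $\beta_1=\beta_2=1$ and there is nothing to prove. Assume that $\sigma>0$.

We use the identity $e^{-\|v\|^2/2}=\E e^{\mathrm i\langle g,v\rangle}$, the bound $\abs{\cos x}\le e^{-(\sin^2x)/2}$, and the bound $1-x\ge e^{-2x}$ for $0\le x\le1/2$. They give
\begin{align}
\alpha&\le\E\prod_i\abs{\cos\langle g,v_i\rangle}\le h(1/2),\label{eq:alpha}\\
\beta_1&=\E\prod_i\bigl(1-2p\sin^2\langle g,v_i\rangle\bigr)\ge h(4p),\label{eq:beta1}\\
\beta_2&=\prod_i(1-2p\sigma_i)\ge1-2p\sigma.\label{eq:beta2}
\end{align}
In particular, $\alpha\le\beta_1$.

We next show that, for an absolute constant $c_0>0$,
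\begin{equation}\label{eq:median}
\Prob(\Psi\le c_0\sigma)\le\tfrac12.
\end{equation}
For $r>0$ and $0<\theta\le1$, the set $\{x\in\R:\abs{\sin rx}\le\theta\min(r,1)\}$ is a union of intervals of length at most $\pi\theta\min(r,1)/r$, centered at the multiples of $\pi/r$. Its standard Gaussian measure is therefore at most
\[
C(1+r)\,\theta\min(r,1)/r\le2C\theta.
\]
Since $\sigma_i\le\min(\|v_i\|^2,1)$, we can choose $c_0$ so that
\[
\Prob\bigl(\sin^2\langle g,v_i\rangle\le2c_0\sigma_i\bigr)\le\tfrac14\qquad\text{whenever }v_i\ne0.
\]
By Markov's inequality, with probability at least $1/2$ the indices for which this event occurs have total weight $\sum\sigma_i<\sigma/2$. The other indices then contribute more than $c_0\sigma$ to $\Psi$. This proves \eqref{eq:median}.

\smallskip\noindent\emph{Case 1: $\sigma\le1/(8p)$.}
By \eqref{eq:alpha} and \eqref{eq:median},
\[
1-\alpha\ge\tfrac12\bigl(1-e^{-c_0\sigma/2}\bigr)\ge\tfrac14\min\{c_0\sigma/2,1\}\ge2p\sigma,
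\]
provided that $p\le c_0/16$. Thus $\alpha\le\beta_2$ by \eqref{eq:beta2}. Together with $\alpha\le\beta_1$, this proves the lemma in this case.

\smallskip\noindent\emph{Case 2: $\sigma>1/(8p)$.}
Let $T:=\inf\{x:\Prob(\Psi\le x)>1/2\}$, so that $T\ge c_0\sigma\ge c_0J^5/8$. Put $H:=16J^4$. The function $\sqrt\Psi$ is subadditive, by $\abs{\sin(x+y)}\le\abs{\sin x}+\abs{\sin y}$ and Minkowski's inequality. Lemma~\ref{lem:sublevel} therefore gives
\[
\Prob(\Psi\le x)\le\frac2J\,\Prob(\Psi\le Hx)\qquad(0<x<T/H).
\]
Inserting this into $h(s)=\int_0^\infty se^{-sx}\,\Prob(\Psi\le x)\,dx$, we obtain
\[
h(1/2)\le\frac2J\,h\Bigl(\frac1{2H}\Bigr)+e^{-T/(2H)}.
\]
Since $\Prob(\Psi\le T)\ge1/2$, we also have $h(1/(4H))\ge\frac12e^{-T/(4H)}$. Consequently,
\[
h(1/2)\le\Bigl(\frac2J+2e^{-T/(4H)}\Bigr)h\Bigl(\frac1{4H}\Bigr).
\]
Here $T/(4H)\ge c_0J/512$. For $J_0$ large, the factor in parentheses is at most $3/J=\delta$, and $4p\le1/(4H)$. Now \eqref{eq:alpha} and \eqref{eq:beta1} yield $\alpha\le\delta\beta_1$.
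\end{proof}

\subsection{Replacing all the columns}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
Fix an ordering of $V$, and let $V_l$ consist of its first $l$ columns. Let $W^{(l)}$ agree with $W'$ on $V_l$ and with $W$ elsewhere. Put $w_A^{(l)}=0$ if $A$ meets $V_l$, and $w_A^{(l)}=w_A$ otherwise. Let $Z_l$ be the average of
\[
2t\sum_{\abs A=m}\bigl(\Per(W^{(l)}[A])-w_A^{(l)}\bigr)^2
\]
over the signs in the columns of $V_l\setminus Y$. Every $A$ meets $V$, so $Z_{\abs V}=2t\,\E[S(W')\mid\cG]$. It suffices to prove that $\E e^{-Z_l/2}\le\E e^{-Z_{l+1}/2}$.

Let $j$ be the column in $V_{l+1}\setminus V_l$, and condition on all random choices attached to the other columns. The sets $A\not\ni j$ contribute the same fixed number to $Z_l$ and to $Z_{l+1}$.

List the numbers $\Per(W^{(l)}[A])-w_A^{(l)}$ for all $A\ni j$ and all values of the averaged signs. Normalize this vector so that its squared norm is the remaining contribution to $Z_l$. Each of its coordinates is affine in the signs of column $j$, so it has the form $\sum_i\eps_{ij}v_i-w$ with fixed vectors $v_i$ and $w$. The vector $w$ collects the terms involving $a_{ij}$ and $w_A^{(l)}$, and both kinds of term disappear at step $l+1$.

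By \eqref{eq:thinned}, the sets $A\ni j$ thus contribute $\|\sum_i2\eta_{ij}\eps_{ij}v_i\|^2$ to $Z_{l+1}$ when $j\in Y$. When $j\notin Y$, they contribute the average of this quantity over the $\eps_{ij}$, which is $\sum_i4\eta_{ij}\|v_i\|^2$. Since $\Prob(j\in Y)=\delta$, the required inequality is Lemma~\ref{lem:one-column}.
\end{proof}

\section{The endgame}\label{sec:endgame}

We now bound the averaged energy from below. In this section $m$ is sufficiently large, $u$ is an integer, and
\begin{equation}\label{eq:range}
0\le u\le\sqrt m,\qquad m^{-1/3}\le p\le1.
\end{equation}
Since $pm\ge m^{2/3}$, a factor $m^{O(u+1)}$ can always be absorbed into a bound of the form $e^{-cp(u+1)m}$.

\begin{proposition}\label{prop:endgame}
In the setting of Section~\ref{sec:comparison}, suppose that $W$ has $m+4u$ columns. Suppose that a set $A_0$ of $2u$ columns is deterministic with entries $\pm1$, and that $W_{ij}=\eps_{ij}$ on the set $V$ of the remaining columns. Then, on $\{\abs Y\le m/8\}$,
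\[
\Prob\left(\E[S(W')\mid\cG]\ge\Bigl(\frac{pm}{300}\Bigr)^m\,\middle|\,Y\right)\ge1-e^{-cp(u+1)m}.
\]
\end{proposition}

The starting point is an exact formula. Let $B$ be a set of columns disjoint from $V\setminus Y$, and let $N'\subseteq V\setminus Y$ satisfy $\abs B+\abs{N'}=m$. Distinct injections $N'\to[m]$ give orthogonal monomials in the signs. Expanding along the columns of $N'$ therefore gives
\begin{equation}\label{eq:no-cancellation}
\E\bigl[\Per(W'[B\cup N'])^2\mid\cG\bigr]
=\sum_{\abs R=\abs B}\Per(W'[R,B])^2\,\Per\bigl(Q[[m]\setminus R,N']\bigr),
\end{equation}
where $Q_{ij}:=(W'_{ij})^2$. All terms are nonnegative, so one large term is enough.

\subsection{Growth below half degree}

Let $I$ be a finite set. We work in the algebra $\R[z_i:i\in I]/(z_i^2:i\in I)$, with the monomials $z^R=\prod_{i\in R}z_i$ as an orthonormal basis. For $y\in\R^I$, put $\ell_y:=\sum_iy_iz_i$. The coefficients of a product of such linear forms are the maximal permanents of the matrix formed by their coefficient vectors.

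The following lemma is a weighted form of the classical commutation relation for the Boolean lattice; see~\cite{Proctor1982}.

\begin{lemma}\label{lem:commutator}
Let $F\ne0$ be homogeneous of degree $d$, and let $\pi_i$ be the proportion of $\|F\|^2$ carried by the monomials containing $z_i$. Then $\sum_i\pi_i=d$, and
\[
\|\ell_yF\|^2\ge\|F\|^2\sum_{i\in I}y_i^2(1-2\pi_i).
\]
\end{lemma}

\begin{proof}
Each monomial of $F$ contains $d$ variables, so $\sum_i\pi_i=d$. Let $T_i$ be multiplication by $z_i$. The operators $T_i^*$ and $T_j$ commute for $i\ne j$. The operator $T_i^*T_i-T_iT_i^*$ multiplies $z^R$ by $1$ if $i\notin R$, and by $-1$ if $i\in R$. Hence $T=\sum_iy_iT_i$ satisfies
\[
\|TF\|^2-\|T^*F\|^2=\|F\|^2\sum_iy_i^2(1-2\pi_i).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:few-rows}
Suppose that a real matrix has $r$ rows, and that its $j$th row has at least $2j-1$ nonzero entries for each $j$. Then some $r\times r$ submatrix has nonzero permanent.
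\end{corollary}

\begin{proof}
Assume inductively that the product $F$ of the linear forms of the first $j-1$ rows is nonzero, and let $y$ be the $j$th row. Multiplying the variables by nonzero scalars is an automorphism of the algebra, so we may suppose that $y$ has entries in $\{0,1\}$. Then $\sum_iy_i^2(1-2\pi_i)\ge(2j-1)-2(j-1)>0$, and so $\ell_yF\ne0$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $F\ne0$ be homogeneous of degree $d$, where $\abs I\le m$ and $\abs I-2d\ge m/2$. Let $y_i=2\eta_i\eps_i$, with $\eta_i,\eps_i$ as in Lemma~\ref{lem:one-column}. For every fixed element $G$ of the algebra,
\[
\Prob\left(\|\ell_yF+G\|^2<\frac{pm}2\|F\|^2\right)\le e^{-cpm}.
\]
\end{lemma}

\begin{proof}
Let $y'$ be an independent copy of $y$. If the event holds for both $y$ and $y'$, then $\|\ell_{y-y'}F\|^2<2pm\|F\|^2$. Lemma~\ref{lem:commutator} then gives
\[
Z:=\sum_{i\in I}(y_i-y_i')^2(1-2\pi_i)<2pm.
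\]
The summands are independent and bounded by $16$ in absolute value. Moreover, $\E Z=8p(\abs I-2d)\ge4pm$ and $\operatorname{Var}Z\le128pm$. By Theorem~\ref{thm:bernstein}, $\Prob(Z<2pm)\le e^{-cpm}$. Taking square roots proves the lemma.
\end{proof}

\subsection{Matchings after removing the bad rows}

\begin{lemma}\label{lem:matchings}
Assume \eqref{eq:range}. Let $N$ be a set of columns with $m/2\le\abs N\le2m$, and let $\eta$ be an $[m]\times N$ matrix of independent Bernoulli variables of mean $p$. For every $U\subseteq[m]$ with $\abs U\le u$, fix a set $T_U\subseteq[m]\setminus U$ such that
\[
u\le\abs N-\abs{T_U}\le3u.
\]
With probability at least $1-e^{-cp(u+1)m}$, there are such a $U$ and a set $N'\subseteq N$ of size $\abs{T_U}$ with
\[
\Per(\eta[T_U,N'])\ge(pm/66)^{\abs{T_U}}.
\]
\end{lemma}

\begin{proof}
Put $\Delta:=pm/6$. For large $m$ we have $\abs{T_U}\ge m/3$ and $3u\le\Delta/2$. Consider the following properties.
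\begin{enumerate}[label=(\roman*)]
\item At most $u$ rows of $\eta$ contain fewer than $\Delta$ ones.
\item For each $U$, at most $u$ columns of $\eta[T_U,N]$ contain fewer than $\Delta$ ones.
\item $e(I,K)\ge p\abs I\abs K/2$ whenever $\min(\abs I,\abs K)\ge\Delta/4$ and $\max(\abs I,\abs K)\ge m/6$.
\end{enumerate}
By Theorem~\ref{thm:bernstein}, independence and union bounds, the probability that one of them fails is at most
\[
m^{O(u+1)}e^{-pm(u+1)/24}+2^{3m}e^{-cp^2m^2}.
\]
In the range \eqref{eq:range}, this is at most $e^{-cp(u+1)m}$ after decreasing $c$.

Suppose that (i)--(iii) hold. Let $U$ be the set of exceptional rows in (i), and put $s=\abs{T_U}$. Delete the exceptional columns in (ii) for this $U$, and then further columns, until a set $N'$ of size $s$ remains. At most $3u$ columns were deleted. Hence every row and every column of $\eta[T_U,N']$ contains at least $\Delta/2$ ones.

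We check the hypothesis of Lemma~\ref{lem:flow} with $d=\Delta/4$. Let $\abs I+\abs K>s$. By symmetry we may assume that $\abs I\le\abs K$, and it suffices to show that $e(I,K)\ge d\abs I$. If $\abs I<\Delta/4$, then $K$ omits fewer than $\Delta/4$ columns of $N'$, so each row of $I$ has at least $\Delta/4$ ones in $K$. Otherwise (iii) applies, because $\abs K>s/2\ge m/6$, and it gives $e(I,K)\ge\Delta\abs I/2$. Since $d/e\ge pm/66$, the lemma follows.
\end{proof}

\subsection{Completing the endgame}

\begin{proof}[Proof of Proposition~\ref{prop:endgame}]
Fix $Y$ with $\abs Y\le m/8$, and put $N=V\setminus Y$. For every possible set $U$ of bad rows, we first construct a large minor that contains the rows $U$ and uses no column of $N$.

Fix $U\subseteq[m]$ with $\abs U\le u$, and put $I=[m]\setminus U$. By Corollary~\ref{cor:few-rows}, there is $A_U\subseteq A_0$ for which $\Per(W'[U,A_U])$ is a nonzero integer. For $B\subseteq Y$, define
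\[
F_B:=\sum_{R\subseteq I,\ \abs R=\abs B}\Per(W'[U\cup R,A_U\cup B])\,z^R.
\]
Thus $\|F_\varnothing\|\ge1$. Start from $B=\varnothing$ and expose the columns $j\in Y$ in order. Add $j$ to $B$ if $\|F_{B\cup\{j\}}\|^2\ge(pm/2)\|F_B\|^2$, and skip it otherwise.

Expansion along column $j$ gives $F_{B\cup\{j\}}=\ell_yF_B+G$. Here $y$ is the restriction of column $j$ to $I$, and $G$ depends only on the earlier columns and on the entries of column $j$ in $U$. Since $\abs I-2\abs B\ge m-u-m/4\ge m/2$, Lemma~\ref{lem:growth} bounds the conditional probability of a skip by $e^{-cpm}$.

Take a union bound over $U$ and over the positions of $u+1$ skips. Except with probability $e^{-cp(u+1)m}$, at most $u$ columns are skipped for every $U$. Condition on an outcome of the columns of $Y$ with this property, and let $B_U$ be the final set obtained for $U$. The largest coefficient of $F_{B_U}$ provides a set $R_U\supseteq U$ with
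\begin{equation}\label{eq:heavy}
\Per(W'[R_U,A_U\cup B_U])^2\ge2^{-m}(pm/2)^{\abs{B_U}}.
\end{equation}
The sets $T_U:=[m]\setminus R_U$ satisfy
\[
\abs N-\abs{T_U}=2u+\abs U-\abs{Y\setminus B_U}\in[u,3u].
\]

The columns of $N$ have not been exposed, so Lemma~\ref{lem:matchings} applies. Except with probability $e^{-cp(u+1)m}$, it provides $U$ and $N'$. Use \eqref{eq:no-cancellation} with $B=A_U\cup B_U$, and keep only the term $R=R_U$. Since $Q_{ij}=4\eta_{ij}$ on $N$ and $\abs{B_U}+\abs{T_U}=m-\abs U$, inequality \eqref{eq:heavy} gives
\[
\E[S(W')\mid\cG]\ge2^{-m}\Bigl(\frac{pm}{66}\Bigr)^{m-u}\ge\Bigl(\frac{pm}{300}\Bigr)^m.
\]
In the last step we used $(pm/66)^u\le m^{\sqrt m}\le2^m$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main-proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:comparison} and~\ref{prop:endgame}, once $u$ and $J$ are chosen in terms of $L$.

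\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=n-k\ge n/2$ and $J_1=\max\{J_0,3\cdot4^8\}$, and choose
\[
u:=\floor{\tfrac14\sqrt{L-2}},\qquad J:=\ceil{J_1L^{1/20}}.
\]
Then $4u\le\sqrt k\le k$, $u\le\sqrt m$ and $u+1\ge\sqrt L/6$. By \eqref{eq:parameters}, $p\ge cL^{-1/4}$. Hence \eqref{eq:range} holds for large $n$, and
\begin{equation}\label{eq:pu}
p(u+1)\ge cL^{1/4}\ge c\log L.
\end{equation}

Let $W$ consist of the first $m$ rows and the first $m+4u$ columns of $M_n$, and set
\[
Z:=\sum_{A\in\binom{[m+4u]}m}(X_m(A)-w_A)^2.
\]
This is at most the sum in the theorem, so it suffices to bound the lower tail of $Z$. Condition on the first $2u$ columns, and let $V$ be the set of the other columns of $W$. Since $\abs V\le2m$,
\begin{equation}\label{eq:Y}
\Prob(\abs Y>m/8)\le4^m\delta^{m/8}\le L^{-m/160}.
\end{equation}

Put $\Theta=(pm/300)^m$ and $t=L^m/\Theta$. Markov's inequality and Proposition~\ref{prop:comparison} give
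\[
\Prob(Z\le1/t)\le e\,\E e^{-tZ}\le e\,\E\exp\bigl(-t\,\E[S(W')\mid\cG]\bigr).
\]
By Proposition~\ref{prop:endgame}, \eqref{eq:pu} and \eqref{eq:Y}, the right side is at most
\[
e\bigl(L^{-m/160}+L^{-cm}+\exp(-L^m)\bigr).
\]
For large $n$, this is at most $L^{-c'n}$ with an absolute $c'>0$. Finally, $m\ge n/2$, $L\ge2$ and $p\ge cL^{-1/4}$ imply
\[
\frac1t=\Bigl(\frac{pm}{300L}\Bigr)^m\ge L^{-Cn}n^m\ge L^{-Cn}\,\frac{n!}{k!}.
\]
Averaging over the first $2u$ columns completes the proof.
\end{proof}

When the entries can vanish, the reserved columns have to be chosen according to the supports of the rows. There are only $e^{o(n)}$ choices, which we can afford.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $m=n-k$, and consider only the first $m$ rows. Call a row \emph{thin} if it has at most $\sqrt n$ nonzero entries. A zero row forces $S_m=0$, and one exists with probability $(1+o(1))mq^n$. The probability that two rows are thin is at most $e^{o(n)}q^{2n}$. Let $\cH$ be the event that no row is zero and at most one row is thin. It suffices to prove that, for large $n$,
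\begin{equation}\label{eq:general-goal}
\Prob(\{S_m=0\}\cap\cH)\le e^{-Dn}.
\end{equation}
Fix $J\ge J_0$, depending only on $D$, so that $4^m\delta^{m/8}\le e^{-(D+1)n}$ for all $m\ge n/2$. Let $u$ be a large constant, to be chosen in terms of $\xi$ and $D$, and put $k_0=2u$.

\smallskip\noindent\emph{Reserved columns.}
For $A_0\subseteq[n]$, let $\cH(A_0)$ be the event that every row has a nonzero entry in $A_0$, and all rows but at most one have at least $2u$ such entries. On $\cH$, the event $\cH(A_0)$ holds for some $A_0$ with $\abs{A_0}\le n^{3/4}$. Indeed, by Theorem~\ref{thm:bernstein}, a random set of density $n^{-1/3}$ serves all rows that are not thin with probability tending to one, and one further column serves the thin row.

There are $e^{o(n)}$ possible sets $A_0$. Thus \eqref{eq:general-goal} will follow if we show, for each fixed $A_0$ of this size, that
\begin{equation}\label{eq:fixed-A0}
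\Prob(\{S_m=0\}\cap\cH(A_0))\le3e^{-(D+1)n}.
\end{equation}

\smallskip\noindent\emph{Comparison.}
Let $W$ be a submatrix with $m+2u$ columns that include $A_0$, and let $V$ be the set of its other columns. For $j\in V$, realize $\xi_{ij}$ as a uniform choice between two independent copies $\xi_{ij}',\xi_{ij}''$ of $\xi$:
\[
W_{ij}=\frac{\xi_{ij}'+\xi_{ij}''}2+\frac{\xi_{ij}'-\xi_{ij}''}2\,\eps_{ij}.
\]
Condition on these copies and on the columns of $A_0$, and include them in $\cG$. Letting $t\to\infty$ in Proposition~\ref{prop:comparison} and then averaging, we bound the left side of \eqref{eq:fixed-A0} by
\[
\Prob\bigl(\{\E[S(W')\mid\cG]=0\}\cap\cH(A_0)\bigr).
\]

Unconditionally, the entries of $W'$ in $V$ are independent copies of $\eta\eps(\xi'-\xi'')$. This variable is nonconstant, and it is nonzero with probability $p':=p\,\Prob(\xi'\ne\xi'')>0$. Let $\rho<1$ bound its point probabilities and those of $\xi$. By the choice of $J$, we have $\abs Y\le m/8$ except with probability $e^{-(D+1)n}$. Fix such a $Y$, and put $N=V\setminus Y$.

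\smallskip\noindent\emph{Nonzero minors containing prescribed rows.}
Fix $U\subseteq[m]$ and $A'\subseteq A_0$ with $\abs U=\abs{A'}\le u$, and expose the columns of $A'$. If $\Per(W'[U,A'])\ne0$, start from this minor and expose the other columns of $A_0\cup Y$ in order. Whenever possible, enlarge the current minor by the new column and one new row so that its permanent stays nonzero. Otherwise skip the column.

The probability of a skip is bounded as in~\cite{TaoVu2009}. Suppose that the current minor has row set $R$ and permanent $P\ne0$, and that the new column is $y$. Adding a row $i\notin R$ gives the permanent $y_iP+c_i$, where $c_i$ does not depend on $(y_l)_{l\notin R}$. Since $\abs R\le\abs{A_0}+\abs Y\le m/2$, the conditional probability that all these permanents vanish is at most $\rho^{m/2}$.

It follows that, except with probability $n^{O(u+1)}\rho^{(u+1)m/2}$, none of these processes skips more than $u$ columns. On $\cH(A_0)$, Corollary~\ref{cor:few-rows} provides a starting set $A'$ for every $U$; if $U$ contains the exceptional row, we list that row first. For each $U$ we therefore obtain a nonzero permanent with a row set $R_U\supseteq U$, using all but at most $u$ columns of $A_0\cup Y$. The sets $T_U=[m]\setminus R_U$ satisfy $u\le\abs N-\abs{T_U}\le2u$.

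\smallskip\noindent\emph{Conclusion.}
Apply Lemma~\ref{lem:matchings}, with $p'$ in place of $p$, to the support of $W'$ in the columns of $N$. Except with probability $e^{-cp'(u+1)m}$, some term of \eqref{eq:no-cancellation} is positive, and hence $\E[S(W')\mid\cG]>0$.

Neither $\rho$ nor $p'$ depends on $u$. We may therefore choose $u$ so large that each of the last two exceptional probabilities is at most $e^{-(D+1)n}$ for large $n$. This proves \eqref{eq:fixed-A0} and the theorem.
\end{proof}

\end{document}
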